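# Anderson Localization of the Full Maxwell Field in a Disordered String of Cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an infinite string of ideally conducting three-dimensional cavities, each carrying a metal plunger at a random depth. Maxwell's equations are treated without any truncation of modes. In any bounded frequency interval free of flat bands, all sufficiently weak disorder with a Hölder continuous distribution gives a pure point spectrum, exponentially localized fields and exponential dynamical localization. This includes the middle of every pass band and any number of overlapping bands. For disorder of arbitrary strength there is no absolutely continuous spectrum at any frequency. Both results require the cut-off frequencies of the plunger tube to be nondegenerate. For round plungers on an accelerating cavity, this holds in the symmetry class of the accelerating modes.

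## I. INTRODUCTION

Anderson showed in 1958 that disorder can confine the waves of a lattice [1]. For chains with finitely many channels, localization is now a theorem at all energies and all disorder strengths [2], and a pure point spectrum has recently been announced for the scalar two-dimensional lattice [3]. A waveguide, however, has infinitely many transverse modes. The transfer matrix proofs do not apply to it, and even the scalar continuum strip is listed as an open problem in [4].

Dembowski et al. [5] measured localized solutions of the vectorial Helmholtz equation in a string of 20 microwave cavities perturbed by screws. They found exponential localization for large perturbations and at the edges of the first band. For small perturbations, and in the middle of the band, the fields remained extended or weakly localized. Microwave localization has since been observed in tubes [6] and in three-dimensional metallic media [7]. A finite sample cannot decide whether its extended modes would survive in a longer one.

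The rigorous results known to us do not decide this either. For the Maxwell operator, localization has been proved near the band gaps of a periodic dielectric [8]. For scalar waveguides with random walls it has been proved near the bottom of the spectrum [9]. Random electromagnetic waveguides have also been analyzed in a diffusion limit [10], which does not determine the spectrum at fixed disorder.

Here we prove localization throughout the bands of a string of cavities. Apart from the infinite number of modes there are two obstacles. First, moving a wall shifts a resonance in proportion to a difference of electric and magnetic energies [11], so the spectrum is not monotone in the disorder. Second, the waves scattered back by different field components may cancel. Both obstacles are removed by one lemma, which combines reciprocity with a continuation to complex plunger depths.

Section II contains the model and the results, and Sect. III treats a single plunger. Weak disorder is the subject of Sect. IV and arbitrary disorder that of Sect. V.

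## II. THE STRING OF CAVITIES

### A. Model and results

The *body* of a cell is a bounded connected Lipschitz domain which ends in three straight tubes with simply connected cross sections. Their flat ends are called *ports*. Two of the tubes are congruent necks, by which translated copies of the body are joined into a string. The third, the *side tube*, is prolonged by a length $d>0$ and closed by a flat plunger. The cells do not overlap, and their shape is otherwise arbitrary. The depths $d_n$, $n\in\mathbb Z$, are independent and have a common distribution $\mu$ with compact support in $(0,\infty)$.

We use units with $\epsilon_0=\mu_0=1$ and put $\psi=(E,B)$ with $B=iH$. Maxwell's equations then read $i\partial_t\psi=M\psi$, where
$$M(E,B)=(\operatorname{curl}B,\operatorname{curl}E),\qquad E_\parallel=0\ \text{on the walls}. \tag{1}$$
The operator $M$ is self-adjoint in $L^2$. Its spectrum is symmetric, so we consider frequencies $k>0$. We write $P(\cdot)$ for its spectral projections and $\chi_n$ for the restriction to cell $n$.

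The cut-offs $\gamma_j$ of a tube are the square roots of the Dirichlet eigenvalues (TM modes) and of the positive Neumann eigenvalues (TE modes) of its cross section. We assume throughout:

**(A)** The cut-offs of the side tube, counted with multiplicity, are pairwise different.

Examples are given in Sect. III. Nothing of this kind is required of the necks.

We call $k$ a *flat band* of a periodic string if Bloch waves of frequency $k$ exist for every multiplier $\lambda\in\mathbb C\setminus\{0\}$. Such frequencies form a discrete set, since they are eigenvalues of one cell with periodic boundary conditions. We call $\mu$ *Hölder continuous* if intervals of length $\varepsilon$ have measure at most $C\varepsilon^\alpha$ for some $\alpha>0$. Any distribution with a bounded density qualifies.

**Theorem 1.** *Let $I\subset(0,\infty)$ be a compact interval containing no flat band of the periodic string with depth $d_*$. There is a $\delta>0$ such that the following holds for every Hölder continuous $\mu$ supported in $[d_*-\delta,d_*+\delta]$.*

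*(a) Almost surely the spectrum of $M$ in $I$ is pure point, and every eigenfield with frequency in $I$ decays exponentially.*

*(b) For every compact interval $I'\subset I$ containing no cut-off of the side tube there are $C,\xi<\infty$ such that, for all cells $x,y$,*
$$\mathbb E\sup_{|g|\le1}\|\chi_x\,g(M)P(I')\chi_y\|\le Ce^{-|x-y|/\xi}. \tag{2}$$

The supremum is over Borel functions and includes the time evolution $e^{-itM}$ for all $t$. There is no lower bound on the width of $\mu$. The spectrum in question contains all bands of the periodic strings with depths in $\operatorname{supp}\mu$, because arbitrarily long, nearly periodic stretches occur almost surely.

**Theorem 2.** *If $\mu$ has no atoms, then almost surely $M$ has no absolutely continuous spectrum.*

Theorem 2 restricts neither the strength of the disorder nor the frequency.

### B. Scattering matrices

Let $\zeta$ be the coordinate along a tube, pointing from a port into the region considered. Let $\varphi_j$ be the real normalized eigenfunctions of the cross section. The fields $e_j=\nabla\varphi_j/\gamma_j$ (TM) and $e_j=\hat\zeta\times\nabla\varphi_j/\gamma_j$ (TE) form an orthonormal basis of the transverse fields. Define voltages and currents by
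$$u_j=w_j^{-1}\!\int E\cdot e_j,\qquad v_j=w_j\!\int (B\times\hat\zeta)\cdot e_j,$$
with $w_j^2=\gamma_j/k$ for TM and $w_j^2=k/\gamma_j$ for TE modes. With $\beta_j^2=k^2-\gamma_j^2$, the equation $M\psi=k\psi$ becomes
$$\begin{aligned}
u_j'&=\beta_j^2v_j/\gamma_j,& v_j'&=-\gamma_ju_j&&\text{(TM)},\\
u_j'&=\gamma_jv_j,& v_j'&=-\beta_j^2u_j/\gamma_j&&\text{(TE)}.
\end{aligned}\tag{3}$$
A solution with $u=v=0$ at one port therefore vanishes in that tube. Being real analytic, it vanishes everywhere. We refer to this as *unique continuation*.

For a bounded region with ports, let $X$ be the space of fields with $\psi,M\psi\in L^2$ and $E_\parallel=0$ on the walls. The weights $w_j$ make $\ell^2$ the usual trace space of $H(\operatorname{curl})$ [12], so $u$ and $v$ are bounded maps $X\to\ell^2$. The incoming and outgoing amplitudes are
$$a=u-iv,\qquad b=u+iv.$$
Two fields join across a port exactly when the outgoing amplitude of each is the incoming amplitude of the other, the same $e_j$ being used on both sides.

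A dot denotes the bilinear product, and "symmetric" refers to the transpose. Green's formula reads
$$\int(M\psi\cdot\tilde\psi-\psi\cdot M\tilde\psi)=\tilde u\cdot v-u\cdot\tilde v=\frac{\tilde a\cdot b-a\cdot\tilde b}{2i}. \tag{4}$$
For solutions at real $k$ it gives reciprocity, $\tilde a\cdot b=a\cdot\tilde b$. With $\tilde\psi=\bar\psi$ it gives flux conservation, $\|a\|=\|b\|$.

Let $\sigma$ be diagonal, with entries $+1$ for TM and $-1$ for TE modes, and put $\mathcal J=i\sigma$. Then $\mathcal J^2=-1$.

**Lemma 1.** *In a bounded connected region with ports, the equation $(M-k)\psi=f$ has exactly one solution in $X$ for given $f\in L^2$ and $a\in\ell^2$. The solution depends boundedly on $(f,a)$. For $f=0$ one has $b=Sa$, where $S$ is symmetric and unitary and $S-\mathcal J$ is compact. The bounds are locally uniform in $k$ and in the plunger depths, and $S$ is analytic near positive values of these variables.*

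*Proof.* For each mode take a solution of (3) with $u_j(0)=1$. For large $\gamma_j$ take the decaying one, and for the finitely many others the one with $v_j(0)=0$. Multiply by a cut-off function of $\zeta$ which equals one near the port. This defines a bounded map $\Lambda:\ell^2\to X$ with
$$u(\Lambda x)=x,\qquad v(\Lambda x)=Y_0x,\qquad (M-k)\Lambda x=Kx. \tag{5}$$
By (3), $Y_0$ is real and diagonal and $Y_0-\sigma$ is compact. The columns of $K$ are $O(e^{-c\gamma_j})$, so $K$ is Hilbert–Schmidt.

Let $M_c$ be the Maxwell operator of the region with its ports closed by metal. Its nonzero spectrum is discrete [12]. Every $\psi\in X$ is uniquely of the form $\psi_c+\Lambda x$ with $\psi_c$ in the domain of $M_c$. The map $\mathcal A\psi=((M-k)\psi,a(\psi))$ becomes
$$\mathcal A\psi=\big((M_c-k)\psi_c+Kx,\ a(\psi_c)+(1-iY_0)x\big).$$
Up to the compact term $K$ it is triangular, and it is Fredholm of index zero. It is injective by flux conservation and unique continuation, hence invertible.

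For $f=0$ the solution is $\Lambda x-\mathcal A^{-1}(Kx,0)$ with $x=(1-iY_0)^{-1}a$. Thus $S$ differs by a compact operator from $(1+i\sigma)(1-i\sigma)^{-1}=\mathcal J$. By (4) it is a symmetric isometry, hence unitary.

Finally, stretching a side tube by a factor $\kappa$ is equivalent to filling the original tube with permittivity and permeability $\operatorname{diag}(\kappa,\kappa,1/\kappa)$. This makes $\mathcal A$ an analytic family on a fixed space. ∎

We write $S(d)$ for the scattering matrix between the two necks of one cell.

## III. A SINGLE PLUNGER

Consider a boundary condition $L_1a+L_2b=0$ at the two necks of a cell, with bounded $L_1,L_2$. We call it *admissible* if

- $L_1+L_2\mathcal J$ is Fredholm of index zero, and
- any two pairs satisfying it obey $\tilde a\cdot b=a\cdot\tilde b$.

An admissible condition is reciprocal, but it may absorb or supply energy. An example is $a=Rb$, where $R$ is symmetric and equals a positive multiple of $\mathcal J$ plus a compact operator.

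**Lemma 2.** *Let $k$ not be a cut-off of the side tube, and fix an admissible condition. In any compact interval of positive depths there are only finitely many $d$ for which a nonzero solution in the cell satisfies this condition.*

Long side branches were used in [13] to design reflecting and invisible scalar waveguides. We let the branch become long in a complex direction.

*Proof.* Let $c$ and $y$ be the incoming and outgoing amplitudes of the body at its side port. Choose $\beta_j$ positive or positive imaginary. Solving (3) with $u_j=0$ on the plunger gives $c=Z(d)y$, where $Z$ is diagonal with entries
$$Z_j=\frac{h_j-q_j}{1-h_jq_j},\qquad h_j=\sigma_j\frac{\beta_j-\gamma_j}{\beta_j+\gamma_j},\qquad q_j=e^{2i\beta_jd}. \tag{6}$$
A nonzero solution in the cell is therefore a kernel vector $x=(a,c)$ of
$$F(d)x=(L_1a+L_2b,\ c-Z(d)y).$$
In the quadrant $\operatorname{Re}d>0$, $\operatorname{Im}d\ge0$ we have $|h_jq_j|<1$. Hence $F$ is analytic in a neighbourhood of the quadrant. It is Fredholm of index zero, being a compact perturbation of $(L_1+L_2\mathcal J)\oplus2$. By the analytic Fredholm theorem it suffices to find one $d$ in the quadrant at which $F(d)$ is injective.

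Let $d\to\infty$ along a ray of argument $\omega\in(0,\pi/2)$. The decay rate of $q_j$ is $2\beta_j\sin\omega$ for a propagating mode and $2|\beta_j|\cos\omega$ for an evanescent one. By (A) we can choose $\omega$ so that all these rates differ. We number the modes by increasing rate. Since $\beta_j\ne0$ implies $h_j^2\neq1$, the numbers
$$\Delta_j=Z_j-h_j=\frac{(h_j^2-1)q_j}{1-h_jq_j}$$
are nonzero. They satisfy
$$\|\Delta\|\to0,\qquad \sup_{j>l}|\Delta_j|=o(|\Delta_l|)\quad\text{for each }l. \tag{7}$$

Let $F_\infty$ be the Fredholm operator obtained by replacing $Z_j$ with $h_j$, and let $\mathcal N$ be its kernel. The map $\nu\mapsto y(\nu)$ is injective on $\mathcal N$, because $y=0$ implies $c=0$ and unique continuation applies. Gaussian elimination gives a basis $\nu_1,\dots,\nu_m$ of $\mathcal N$ in which the first nonzero entry of $y(\nu_l)$ equals one and has index $j_l$, with $j_1<\dots<j_m$. Put $\varepsilon_l=|\Delta_{j_l}|$. By (7),
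$$\|\Delta y(\nu_l)\|=O(\varepsilon_l),\qquad y(\nu_l)\cdot\Delta y(\nu_{l'})=\delta_{ll'}\Delta_{j_l}+o(\sqrt{\varepsilon_l\varepsilon_{l'}}). \tag{8}$$

Suppose that $F(d)x=0$ with $x\ne0$ for arbitrarily large $d$ on the ray. Write $x=\nu+x'$ with $\nu\in\mathcal N$ and $x'\perp\mathcal N$. Then $\|x'\|\le C\|F_\infty x\|=C\|\Delta y(x)\|$. Since $\|\Delta\|\to0$, this gives
$$\|x'\|\le C'\|\Delta y(\nu)\|. \tag{9}$$
In particular $\nu\neq0$. Apply reciprocity in the body to $x$ and $\nu_l$. The contributions of the necks cancel by admissibility, leaving $y(\nu_l)\cdot\Delta y(x)=0$. Hence
$$|y(\nu_l)\cdot\Delta y(\nu)|\le C\|\Delta y(\nu_l)\|\,\|\Delta y(\nu)\|. \tag{10}$$
Write $\nu=\sum_l p_l\nu_l$ and choose $l$ to maximize $|p_l|\sqrt{\varepsilon_l}$. By (8) the left side of (10) is $(1+o(1))|p_l|\varepsilon_l$, while the right side is $o(|p_l|\varepsilon_l)$. This is a contradiction. ∎

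It remains to exhibit tubes that satisfy (A). Among the Bessel functions $J_m,J_m'$ with integer $m\ge0$, only $J_1$ and $J_0'$ share a positive zero. To see this, express two of them through $J_0$ and $J_1$ with coefficients in $\mathbb Q(x)$. The determinant of the coefficients vanishes at a common zero. Positive zeros of $J_m$ and $J_m'$ are transcendental by Siegel's theorem [14], so the determinant vanishes identically. The two functions then share all large zeros.

In McMahon's expansion of these zeros [14], the first correction has the coefficient $4m^2-1$ for $J_m$ and $4m^2+3$ for $J_m'$. For two different functions these coefficients agree only in the case of $J_1$ and $J_0'$.

A quarter disc involves only even orders and therefore satisfies (A). By analyticity of the eigenvalue branches, so do all but countably many members of any real analytic one-parameter deformation of it.

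Round plungers are covered when the string has a mirror plane containing its own axis and those of the side tubes. All our arguments can then be restricted to fields with $E$ even under the reflection. The side tube modes in this class are $\mathrm{TM}_{mn}$ with $m\ge0$ and $\mathrm{TE}_{mn}$ with $m\ge1$, each occurring once. Thus (A) and both theorems hold in this class, which contains the accelerating modes of a cavity like that of [5].

## IV. MULTIPLE WEAK PERTURBATIONS

### A. Control of the evanescent modes

Let $a_n=(a_n^-,a_n^+)$ be the incoming amplitudes at the left and right necks of cell $n$. We include an artificial damping factor $\tau\le1$ and consider
$$b_n=\tau S(d_n)a_n,\qquad a_{n+1}^-=b_n^+,\qquad a_n^+=b_{n+1}^-. \tag{11}$$
For $\tau=1$ these are Maxwell's equations, written as a scattering zipper [15] with infinitely many channels.

Let $\Pi$ exchange the two amplitudes at each junction. Since $(\Pi\mathcal J)^2=-1$, the operator $1-\tau\Pi\mathcal J$ is invertible. Writing $S=\mathcal J+(S-\mathcal J)$ in (11) therefore gives
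$$(a_n^+,a_{n+1}^-)=\mathcal C\,(a_n,a_{n+1}), \tag{12}$$
where $\mathcal C$ is compact and depends continuously on $k,\tau,d_n,d_{n+1}$.

A finite sequence of cells $1,\dots,N$ is called a *section*.

**Lemma 3.** *There are $\delta>0$ and $C$ with the following property. If $k\in I$, $1-\delta\le\tau\le1$ and $|d_n-d_*|\le\delta$, then every solution of (11) on a section of any length satisfies*
$$\|a_1\|+\|a_N\|\le C\|(a_1^-,b_1^-,a_N^+,b_N^+)\|. \tag{13}$$

*Proof.* Otherwise there is a sequence of solutions with $\delta\to0$, with frequencies converging to some $k\in I$, and with the ratio of the left side to the norm on the right tending to infinity.

The Bloch multipliers of the periodic string at $k$ are the points $\lambda$ where
$$1-\begin{pmatrix}0&\lambda^{-1}\\ \lambda&0\end{pmatrix}S(d_*)$$
is not invertible. This operator is invertible plus compact, and $k$ is not a flat band. The multipliers are therefore discrete in $\mathbb C\setminus\{0\}$. Choose $\rho>1$ so that none has modulus $\rho^{\pm1}$. The Laurent coefficients of the inverse near these circles give a convolution inverse of the string equations. Consequently no nonzero solution on $\mathbb Z$ is bounded by $C\rho^{n}$, and none by $C\rho^{-n}$.

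For each solution in our sequence, let $n_0$ maximize $\rho^{-\min(n-1,N-n)}\|a_n\|$, and normalize $\|a_{n_0}\|=1$. We may suppose that $n_0$ lies in the left half, the other case being analogous. Then $\|a_n\|\le\rho^{n-n_0}$ throughout the section, and the amplitudes at the outer ports tend to zero.

By (12), a subsequence of the shifted solutions $a_{n_0+m}$ converges in norm for each $m$. The limit is a nonzero solution of the undamped periodic string. If $n_0$ stays bounded, the limit has zero amplitudes at a port, contrary to unique continuation. If $n_0\to\infty$, it is defined on $\mathbb Z$ and bounded by $\rho^m$, contrary to the choice of $\rho$. ∎

We fix such a $\delta<\frac12\min(1,d_*)$. This is the only place where the weakness of the disorder is used.

Every section has a symmetric, contractive scattering matrix
$$A=\begin{pmatrix}\mathbf r&\mathbf t^T\\ \mathbf t&\mathbf r'\end{pmatrix}.$$
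It is given by Lemma 1 if $\tau=1$ and by a Neumann series if $\tau<1$. By (11) and (13), the rows of $A-\tau\mathcal J$ consist of rows of $S(d_1)-\mathcal J$ and $S(d_N)-\mathcal J$ multiplied on the right by uniformly bounded operators. Its rows beyond mode $j$ thus tend to zero in operator norm as $j\to\infty$, uniformly over all sections. By symmetry so do its columns. Hence *the scattering matrices of all sections have compact closure in the operator norm.*

Let $A,B$ range over this closure. We will terminate a cell by $a=Rb$ in two ways:

- $R=\mathbf r'_A\oplus\mathbf r_B$, for a cell placed between $A$ and $B$;
- $R$ equal to $\tau A$ with its ports exchanged, for a cell which closes $A$ into a ring.

These operators form a compact set $\mathcal R$ of admissible terminations.

### B. Resonances

From now on $k\in I'$. We use fractional moments [16]. As in [17], analyticity takes the place of monotonicity.

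**Lemma 4.** *There are $s\in(0,1)$ and $C_0$ such that, for all $k\in I'$ and $R\in\mathcal R$,*
$$\int\|(1-RS(d))^{-1}\|^s\,d\mu(d)\le C_0. \tag{14}$$

*Proof.* Fix a point $(k,R,d)$. Near it, a Schur complement on the finite-dimensional kernel gives $\|(1-RS)^{-1}\|\le C/|D|$. The determinant $D$ is analytic in the depth and continuous in $(k,R)$. By Lemma 2 it does not vanish identically in the depth.

Choose a small disc about $d$ with no zero of $D$ on its boundary. For nearby $(k,R)$ the disc contains a fixed number $m$ of zeros $z_i$, by Rouché's theorem. The minimum principle gives $|D(z)|\ge c\prod_i|z-z_i|$ in the disc. If $ms<\alpha$, Hölder's inequality bounds the $\mu$-integral of $|D|^{-s}$ over the real part of the disc uniformly. Finitely many such neighbourhoods cover the compact parameter set. ∎

Let $M_N$ be the Maxwell operator of $N\ge2$ cells closed into a ring by periodic boundary conditions.

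**Lemma 5.** *There are $\varepsilon_0>0$ and $C$ such that $M_N$ has at most $CN$ eigenvalues within $\varepsilon_0$ of $I'$. Moreover, for $k\in I'$ and $\varepsilon\le\varepsilon_0$,*
$$\mathbb P\{\operatorname{dist}(k,\operatorname{spec}M_N)\le\varepsilon\}\le CN\varepsilon^s. \tag{15}$$

*Proof.* The operator $U=\Pi\bigoplus_nS(d_n)$ is unitary. Suppose $\|(M_N-k)\psi\|\le\varepsilon\|\psi\|$ with $\varepsilon$ small. Lemma 1, applied in each cell, gives
$$\|\psi\|\le C\|a\|,\qquad\|(1-U)a\|\le C\varepsilon\|a\|. \tag{16}$$
Each $S(d_n)-\mathcal J$ is within norm one of an operator of uniformly bounded rank. Also $\|(1-\Pi\mathcal J)a\|=\sqrt2\|a\|$. Therefore $\|(1-U)a\|\ge(\sqrt2-1)\|a\|$ on a subspace of codimension at most $CN$. By (16), the interval $[k-\varepsilon_0,k+\varepsilon_0]$ contains at most $CN$ eigenvalues if $\varepsilon_0$ is small. A finite covering proves the first claim.

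In the event (15), $U$ has spectrum within $C\varepsilon$ of 1. With $\tau=1-\varepsilon$, the positive operator $\operatorname{Re}(1-\tau U)^{-1}$ then has norm at least $c/\varepsilon$. The norm of a positive block operator is at most the sum of the norms of its diagonal blocks. The $n$th diagonal block of $(1-\tau U)^{-1}$ is $(1-R_nS(d_n))^{-1}$, where $R_n\in\mathcal R$ is independent of $d_n$. Thus
$$\sum_n\|(1-R_nS(d_n))^{-1}\|^s\ge(c/\varepsilon)^s,$$
and (15) follows from (14) by Markov's inequality. ∎

### C. Decay of the transmission

We next show that the allowed depths suffice to build an arbitrarily good mirror for all modes at once. The use of a compact group as the obstruction goes back to Furstenberg [18].

**Lemma 6.** *For every $k\in I'$ and $\eta>0$ there is an undamped section with depths in $\operatorname{supp}\mu$ and $\|\mathbf t\|<\eta$.*

*Proof.* Let $\mathcal T$ be the compact closure of the scattering matrices of these sections. Take $A,B\in\mathcal T$ and $d\in\operatorname{supp}\mu$, and put $R=\mathbf r_A'\oplus\mathbf r_B$. If $1-RS(d)$ is invertible, the cascade $AdB$ is defined and belongs to $\mathcal T$ by continuity. Its transmission is
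$$\mathbf t_{AdB}=\mathbf t_BV\mathbf t_A,\qquad\|V\|\le\|(1-RS(d))^{-1}\|. \tag{17}$$
By (14), $d$ can always be chosen so that $\|V\|\le C_1=C_0^{1/s}$.

*Step 1: finite rank.* Let $m_j=\min_{\mathcal T}\|\wedge^j\mathbf t\|$, the smallest possible product of the $j$ largest singular values. Then (17) gives $m_j\le C_1^jm_j^2$. Since each $\mathbf t$ is compact, $m_j^{1/j}\to0$. Hence $m_j=0$ for large $j$.

The minimal rank $p$ of $\mathbf t$ on $\mathcal T$ is therefore finite. We must show that $p=0$, so suppose $p\ge1$. By compactness the $p$th singular value of $\mathbf t$ is at least some $c>0$ on all of $\mathcal T$.

*Step 2: open and closed channels.* Fix $A\in\mathcal T$ with $\operatorname{rank}\mathbf t=p$. At each port we may change coordinates by $a\mapsto Wa$, $b\mapsto\bar Wb$ with $W$ unitary. This preserves flux and reciprocity. Choose the coordinates so that $\mathbf t$ is supported in the first $p$ rows and columns. Call these channels open and the others closed.

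By unitarity, $\mathbf r$ and $\mathbf r'$ map closed channels into closed channels. By symmetry they are then block diagonal. Thus $A$ is the direct sum of two perfect reflectors and a two-port with $p$ channels on each side.

Place a cell between two copies of $A$. Let $R_c$ be $\mathbf r'\oplus\mathbf r$ with its open blocks replaced by zero. By Lemma 2, $1-R_cS(d)$ is invertible for all $d$ in a set $\mathcal D\subset\operatorname{supp}\mu$ that omits only finitely many points. For $d\in\mathcal D$, the cell with its closed channels terminated is a two-port with a symmetric unitary $2p\times2p$ scattering matrix.

Every cascade $Ad_1Ad_2\cdots d_mA$ with $d_i\in\mathcal D$ belongs to $\mathcal T$. Indeed, suppose this holds for $m-1$. The open reflection blocks of that cascade and of $A$ are strict contractions, because both transmissions have rank $p$. At the new cell, flux conservation then forces a solution of $a=RS(d_m)a$ to have no open outgoing amplitude. It therefore solves $a=R_cS(d_m)a$ and vanishes.

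By the minimality of $p$, all these cascades have an invertible $p\times p$ transmission. So does each terminated cell with $d\in\mathcal D$, since its transmission is a factor of that of $AdA$.

*Step 3: a compact group.* A symmetric unitary two-port with invertible $p\times p$ transmission has a transfer matrix in $\mathrm{Sp}(2p,\mathbb R)$. This matrix maps $(u,v)$ on the left to $(u,-v)$ on the right, and its norm is at most $C\|\mathbf t^{-1}\|$. Let $T_A$ and $T(d)$ be the transfer matrices of $A$ and of the terminated cell.

By Steps 1 and 2, the semigroup generated by the matrices $T_AT(d)$, $d\in\mathcal D$, is bounded. Its closure is a compact subsemigroup of a group, hence a compact group. A compact subgroup of $\mathrm{Sp}(2p,\mathbb R)$ is conjugate to a subgroup of $\mathrm U(p)$. It therefore preserves a complex Lagrangian subspace $\mathcal L\subset\mathbb C^{2p}$, and
$$T(d)\mathcal L=T_A^{-1}\mathcal L\qquad\text{for all }d\in\mathcal D. \tag{18}$$

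Now keep the terminations of the closed channels, and require the open data to lie in $\mathcal L$ on the left and in $T_A^{-1}\mathcal L$ on the right. This condition is reciprocal. It arises from $a=R_cb$ by replacing $2p$ equations with $2p$ others, so it is admissible. By (18) it has a nonzero solution for every $d$ in the infinite set $\mathcal D$. This contradicts Lemma 2. ∎

Rare mirrors produce exponential decay, as in the barrier arguments of [19]. Choose $\eta$ with $C_0^2\eta^s\le1/2$, and fix $k_0\in I'$. By Lemma 6 and continuity there are a length $m$ and an event of probability $p_0>0$ on which $m$ consecutive cells have $\|\mathbf t\|<\eta$ for all $k$ near $k_0$.

Divide a section of length $N$ into groups of $m+4$ cells. Call a group a mirror if this event occurs for its central $m$ cells. Condition on all depths except those of the two cells adjoining the central part of each mirror. These remaining depths are still independent with distribution $\mu$.

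Integrate over them from right to left, using (17) and (14). Each mirror contributes a factor at most $C_0^2\eta^s\le1/2$, and the intervening sections have $\|\mathbf t\|\le1$. Averaging over the positions of the mirrors gives $(1-p_0/2)^{\lfloor N/(m+4)\rfloor}$. After a finite covering of $I'$ we obtain
$$\mathbb E\|\mathbf t_N\|^s\le Ce^{-cN}\qquad\text{uniformly for }k\in I'. \tag{19}$$

### D. Proof of Theorem 1

We pass from fixed frequencies to all frequencies by comparing two distant regions, following the approach of [20].

Close the cells $x-N,\dots,x+N$ into a ring, and let $G_x(k)$ be its resolvent. Put $g_x(k)=\|\chi_xG_x(k)(\chi_{x-N}+\chi_{x+N})\|$. A unit source in the two end cells sends amplitudes of size at most $C(1+\|G_x\|)$ into the two sections that connect them with cell $x$. If $\mathbf t_\pm$ are the transmissions of these sections and $R$ the termination which they present to cell $x$, then
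$$g_x\le C(1+\|G_x\|)\,\|(1-RS(d_x))^{-1}\|\,(\|\mathbf t_-\|+\|\mathbf t_+\|).$$
Estimate the three factors by (15), (14) and (19). Markov's inequality gives a $c'>0$ such that, with $\varepsilon=e^{-c'N}$,
$$\mathbb P\{g_x(k)>\varepsilon^2\}\le C\varepsilon^2\qquad(k\in I'). \tag{20}$$

For large $|x-y|$ take $N=\lfloor(|x-y|-1)/2\rfloor$, so that the rings about $x$ and $y$ are independent. Divide $I'$ into at most $C/\varepsilon$ intervals $I_i$ of length at most $\varepsilon$, with centres $k_i$. Consider two properties:

1. $g_x(k_i)\le\varepsilon^2$ and $g_y(k_i)\le\varepsilon^2$ for all $i$.
2. No $k_i$ is within $\varepsilon^{1/4}$ of the spectra of both rings.

By (20), the first fails with probability at most $C\varepsilon$. For the second, condition on the ring about $x$. It has at most $CN$ relevant eigenvalues. Apply (15) for the other ring at the point of $I'$ nearest to each of them, with radius $3\varepsilon^{1/4}$. The failure probability is at most $CN^2\varepsilon^{s/4}$.

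Let $\theta$ be a cut-off function which equals one in the cells of the ring, except in the two outer necks, where it falls to zero. The commutator $[M,\theta]$ is bounded and supported in the end cells. Applying the ring operator to $\theta\psi$ gives, for $\psi$ in the domain of $M$,
$$\|\chi_x\psi\|\le\|G_x(k)\|\,\|(M-k)\psi\|+Cg_x(k)\|\psi\|. \tag{21}$$

Suppose that both properties hold. Let $I_x$ be the union of those $I_i$ for which $\|G_x(k_i)\|\le\varepsilon^{-1/4}$, and put $I_y=I'\setminus I_x$. For $I_i\subset I_x$, (21) yields $\|\chi_xP(I_i)\|\le C\varepsilon^{3/4}$. The projections are mutually orthogonal, so
$$\|\chi_xP(I_x)\|^2\le C\varepsilon^{-1}\varepsilon^{3/2}.$$
The same bound holds for $\|\chi_yP(I_y)\|^2$. Splitting $P(I')=P(I_x)+P(I_y)$ shows that the supremum in (2) is at most $C\varepsilon^{1/4}$. On the exceptional event it is at most one. This proves (b).

By (2), almost surely the supremum is bounded by $C_ye^{-|x-y|/2\xi}$ for all $x,y$. The operators $\chi_xP(I')$ are compact, by the local compactness of divergence-free Maxwell fields [12]. Every orbit $e^{-itM}P(I')\chi_yf$, $t\in\mathbb R$, is therefore precompact. Hence the spectrum in $I'$ is pure point. Taking for $g$ the indicator of a point shows that each eigenspace is the closed span of exponentially decaying fields $P(\{k\})\chi_yf$.

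The eigenspaces for $k\in I$ have finite dimension. Indeed, apply (13) to an eigenfield on the cells $1,\dots,N$ and $-N,\dots,0$, and let $N\to\infty$. This gives $\|(a_0,a_1)\|\le C\|(a_0^+,a_1^-)\|$. By (12), the space of the data $(a_0^+,a_1^-)$ of eigenfields has a precompact unit ball, and these data determine the field. Thus every eigenfield in $I'$ decays exponentially.

Countably many intervals $I'$ exhaust $I$ up to the finitely many cut-offs. For any fixed $k\in I$, the sequence $\operatorname{tr}\chi_nP(\{k\})$ is stationary, nonnegative and summable, so it vanishes almost surely. The cut-offs are therefore almost surely not eigenvalues, and (a) follows. ∎

## V. PERTURBATIONS OF ARBITRARY STRENGTH

We now prove Theorem 2, without using Lemma 3. The resampling step below is a form of the invariance principle of Ledrappier and of Avila and Viana [21].

Cut the string at junction $n$, between the cells $n$ and $n+1$. Let $M_\pm$ be the Maxwell operators of the two halves, closed by metal. At a frequency with a small positive imaginary part, each half has a unique $L^2$ solution with prescribed voltage $u$. By (4) and (5), its current is $v=Y_n^\pm u$ with
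$$Y_n^\pm=Y_0-K^T\Lambda+K^T(M_\pm-k)^{-1}K. \tag{22}$$

We use the following theorem [22]. If $H$ is self-adjoint and $K_1,K_2$ are Hilbert–Schmidt, then $K_1(H-k-i\eta)^{-1}K_2$ converges in norm as $\eta\downarrow0$, for almost every real $k$. It applies to (22) although $K$ depends on $k$. Indeed, Taylor expansion writes $K(k)$ locally as a fixed Hilbert–Schmidt row of scaled Taylor coefficients times a bounded analytic column.

By Fubini's theorem the limits $Y_n^\pm$ exist almost surely for almost every $k>0$. Fix such a $k$ which is not a cut-off. The limits are symmetric and differ from $\sigma$ by compact operators. By (4) they have nonnegative imaginary parts. The reflection operators $R_n^\pm=(1+iY_n^\pm)(1-iY_n^\pm)^{-1}$ are symmetric and differ from $\mathcal J$ by compact operators.

The terminations $R_{n-1}^-$ and $R_n^+$ of cell $n$ are independent of $d_n$, and $\mu$ has no atoms. By Lemma 2, $1-(R^-_{n-1}\oplus R_n^+)S(d_n)$ is almost surely invertible. The same holds when either termination is replaced by zero. Fields driven in a terminated cell are therefore limits of the corresponding fields at complex frequency. In particular the following bounded operators exist:

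- $T_n$ maps the voltage at junction $n$ to that at junction $n-1$, for fields obeying the left termination.
- $G_n=(Y_n^-+Y_n^+)^{-1}$ gives the voltage at junction $n$ produced by a current sheet there.

For the second, note that $Y_n^-+Y_n^+$ is Fredholm of index zero, and that a kernel vector would give a field obeying both terminations.

The operator $\Gamma_n=\operatorname{Im}Y_n^-$ is real, symmetric and nonnegative. Flux conservation in cell $n$ gives
$$\Gamma_n=T_n^*\Gamma_{n-1}T_n. \tag{23}$$

Let a prime indicate that $d_0$ has been replaced by an independent copy, and let $n\le-1$. By reciprocity, a current sheet $e$ at junction $n-1$ produces the voltage $G_nT_n^Te$ at junction $n$. The difference of the primed and unprimed fields has no source in the cells up to $n$. Hence
$$G_{n-1}-G'_{n-1}=T_n(G_n-G_n')T_n^T. \tag{24}$$
By (23) and (24), the quantity
$$W_n=\|\Gamma_n^{1/2}(G_n-G_n')\Gamma_n^{1/2}\|$$
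does not depend on $n\le-1$.

On the other hand, $G_0-\sigma/2$ is a measurable function of the depths with values in the separable space of compact operators. It can be approximated in probability by functions of finitely many depths. By stationarity, $G_n-G_n'\to0$ in probability as $n\to-\infty$. The distribution of $\|\Gamma_n\|$ does not depend on $n$. It follows that $W_{-1}=0$ almost surely.

Fix typical depths $d_n$ for $n\ne0$, and suppose that $\Gamma_{-1}\ne0$. Choose $e\neq0$ in the range of $\Gamma_{-1}^{1/2}$. Then $e\cdot G_{-1}e$ takes one value $c$ for $\mu$-almost all $d_0$. Impose on cell 0 the termination $R_0^+$ on the right, and on the left the condition
$$v+Y_{-1}^-u=\lambda e,\qquad e\cdot u=c\lambda\qquad\text{for some }\lambda\in\mathbb C. \tag{25}$$
Two pairs satisfying (25) have $\tilde u\cdot v-u\cdot\tilde v=\lambda\,\tilde u\cdot e-\tilde\lambda\,u\cdot e=0$. After elimination of $\lambda$, (25) differs from the left termination $v+Y_{-1}^-u=0$ in one scalar equation. The condition is thus admissible.

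The field produced by the current sheet $e$ satisfies it with $\lambda=1$ for almost every $d_0$. This contradicts Lemma 2. Therefore $\operatorname{Im}Y_n^-=0$ almost surely, and in the same way $\operatorname{Im}Y_n^+=0$.

For $f$ supported in one cell, no flux then leaves that cell, and (4) gives
$$\operatorname{Im}\langle f,(M-k-i0)^{-1}f\rangle=0.$$
By Fubini's theorem, almost surely this holds for almost every $k$ and all such $f$. Their spectral measures have no absolutely continuous part, and they span $L^2$. ∎

## VI. CONCLUSION

In a string of three-dimensional metal cavities, arbitrarily small random displacements of the plungers localize the electromagnetic field throughout the pass bands. In this model the infinite string shows no transition from extended to localized fields at a small nonzero disorder strength, and no extended modes remain in the middle of a band. This suggests that the extended modes of the disordered 20-cell resonator in [5] reflect its finite length.

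The results have three limitations. The plungers move inside side tubes, whereas the screws of [5] project into the cells. The constants $\delta$ and $\xi$ come from compactness arguments and depend on the frequency interval, so no numerical localization length is obtained. Finally, for strong disorder and at flat bands we have excluded absolutely continuous spectrum only, and exponential localization there is not proved.
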